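\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{On Gaussian random matrices coupled to several discrete Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach $m$ semi-infinite leads to an $n\times n$ matrix from the Gaussian orthogonal, unitary or symplectic ensemble by a random coupling. For all $n$ and $m$ we compute the joint distribution of the eigenvalues and resonances, which was previously known for $m=1$. The density is a signed sum of Selberg-type integrals over the ways of pairing up the points. In the unitary case it is a Pfaffian, and in that case we also treat arbitrary deterministic couplings.
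\end{abstract}

\maketitle

\section{Introduction}

Let $\calH$ be an $n\times n$ matrix from one of the three Gaussian ensembles, and let $W$ be an $n\times m$ matrix over the same field. Attaching $m$ copies of the discrete Laplacian to $\calH$ through $W$ produces the operator
\begin{equation}\label{eq:op}
\widetilde{\calH}=
\left(\begin{array}{c|ccc}
\gamma\calH & W & & \\ \hline
W^* & 0 & I_m & \\
 & I_m & 0 & \ddots\\
 & & \ddots & \ddots
\end{array}\right),
\end{equation}
where $\gamma\neq0$ is a real constant. It models a chaotic cavity with $m$ leads. A single lead allows only reflection, so transport through the cavity requires $m\ge2$.

For $m=1$ the joint law of the eigenvalues and resonances of $\widetilde\calH$ was found by Kozhan~\cite{K}. His argument uses the tridiagonal models of~\cite{DE} and the fact that these points determine the resulting Jacobi operator. With more leads they no longer determine the operator, and one has to integrate over isospectral sets of positive dimension.

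Our main result, Theorem~\ref{th:main}, gives the joint law for every $m$ and for $\beta=1,2,4$. It covers all configurations, including those with eigenvalues and real resonances. The coupling is Gaussian, reweighted by an arbitrary function of $\det(I-WW^*)$; for $m=1$ this is the setting of~\cite[Theorem~1]{K}. Theorem~\ref{th:det} treats deterministic $W$ for $\beta=2$.

The proof has three steps. At weak coupling we show that two extra leads act on the determinant like a single rank one perturbation of a $2n\times2n$ pencil. Real analyticity then gives the density of all non-real configurations. Finally, moments over the spheres $\tr(\gamma\calH)^2+2\tr WW^*=R$ are analytic in $R$, and this determines the density of the remaining configurations.

The more common models of open systems are non-Hermitian perturbations of Hermitian matrices and truncations of unitary ones; see the review~\cite{FS}. For $\beta=2$ their joint eigenvalue laws are known for any number of channels~\cite{FK,ZS}. For $\beta=1,4$ the exact joint laws that we know of concern one channel~\cite{KK,K1}. Recently Xiao, Chen and Ryu~\cite{XCR} expressed the joint eigenvalue densities of Gaussian complex symmetric and self-dual matrices through Calogero wave functions. None of these models has the real poles that occur for~\eqref{eq:op}. We borrow the change of variables between residues and zeros from the Dixon--Anderson integral~\cite{And}. The proof of Theorem~\ref{th:det} uses the link between eigenvalues and singular values from~\cite{KiKo} and the derivative principle, for which see~\cite{KZ}.

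Section~\ref{s:pencil} introduces the perturbation determinant, its pairings, and the integral that enters the answer. Section~\ref{s:RMT} contains the theorems and their proofs.

\section{Quadratic matrix polynomials}\label{s:pencil}

\subsection{Perturbation determinants}
Let $\bbF$ be the real numbers, complex numbers or quaternions, $\beta=\dim_\bbR\bbF$, and $\theta=\beta/2$. For quaternion Hermitian matrices, $\det$ is the Moore determinant and $\tr$ is the real part of the trace, so Kramers pairs are counted once. Determinants of matrix polynomials are computed for real arguments and continued as polynomials. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Lebesgue measure $dH$ on Hermitian matrices induces the measure $c_\beta|\Delta(\ell)|^\beta d\ell$ on the ordered eigenvalues, with a constant $c_\beta$. For this and other standard Jacobians see~\cite{For}.

Put $H=\gamma\calH$. For $|z|>1$, the Green function of a lead at its first site and at energy $z+z^{-1}$ equals $z^{-1}$. By the Schur complement formula, the upper left block of $(z+z^{-1}-\widetilde\calH)^{-1}$ is $zQ(z)^{-1}$, where
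$$
Q(z)=z^2-zH+I-WW^*,\qquad P(z):=\det Q(z)=\prod_{j=1}^{2n}(z-z_j).
$$
As in~\cite{K}, where $P$ is denoted by $L^*$, we call the zeros with $|z_j|>1$ eigenvalues and the others resonances. The corresponding energies are $z_j+z_j^{-1}$. The coefficients of $P$ give
\begin{equation}\label{eq:R}
\prod_j z_j=\det(I-WW^*),\qquad R(P):=2n+\sum_jz_j^2=\tr H^2+2\tr WW^*.
\end{equation}
Let $dP$ be Lebesgue measure on the coefficients of real monic polynomials of degree $2n$. In the notation of~\cite{K}, $dP=\prod_{j<l}|z_j-z_l|\,\big|\bigwedge_j dz_j\big|$.

\subsection{Pairings}
\begin{definition}
A pairing of $P$ is an unordered factorization $P=q_1\cdots q_n$ with
$$
q_i(z)=z^2-h_iz+1-g_i,\qquad h_i\in\bbR,\quad g_i>0.
$$
Its sign $\sgn q$ is the sign of $\Res(q):=\prod_{i<j}\Res(q_i,q_j)$, where $\Res(q_i,q_j)$ is the resultant.
\end{definition}
Thus each non-real zero is paired with its conjugate, and the real zeros are matched so that each pair has product less than $1$. The sign is $(-1)^c$, where $c$ is the number of crossings of this matching. We have
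\begin{equation}\label{eq:pair}
dP=|\Res(q)|\,dh\,dg,\qquad R(P)=\sum_i(h_i^2+2g_i).
\end{equation}

For a single factor we use the coordinates $\varphi\in(0,\pi)$ and $0<b<2/(1-\sin\varphi)$ given by
\begin{equation}\label{eq:coord}
(h,g)=\frac{2b}{2-b(1-\sin\varphi)}\,(\cos\varphi,\sin\varphi).
\end{equation}
The roots are non-real exactly when $b<1$. Formula~\eqref{eq:coord} also defines a quadratic for complex $b$. For $b\notin[1,\infty)$ define $\sigma$ by $b=4\sigma/(1+\sigma)^2$, $|\sigma|<1$, and consider the circular arc
$$
x(s)=\ii\,\frac{1+\sigma e^{-\ii\varphi s}}{1-\sigma e^{-\ii\varphi s}},\qquad -1\le s\le 1,
$$
in the upper half-plane. Direct substitution shows that $k=(1+z)/(1-z)$ maps the two roots to $x(1)$ and $-x(-1)$.

\subsection{A Selberg-type integral}
Let $\calD$ be the set of $(b,\varphi)$ such that $\varphi\in(0,\pi)^n$ and $b_1,\dots,b_n$ are distinct nonzero points of $\bbC\setminus[1,\infty)$ with a common argument in $[0,\pi)$. On the $i$th arc take points
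$$
x_i^a=x_i(s_i^a),\qquad -1=s_i^0<s_i^1<\dots<s_i^m=1,
$$
with increments $\delta_i^a=x_i^a-x_i^{a-1}$. For integers $a$ with $m/2\le a\le m$, form the $2n$-tuples
$$
X^a=(x_1^a,\dots,x_n^a,-x_1^{m-a},\dots,-x_n^{m-a}).
$$
In particular $X^m$ lists the zeros of $P=\prod q_i$ in the variable $k$. Put
\begin{equation}\label{eq:Phi}
\Phi=\Phi_0\prod_{m/2\le a<m}\frac{\prod_{j,l}(X^{a+1}_l-X^a_j)}{\prod_{j\ne l}(X^a_l-X^a_j)},
\end{equation}
where, with $a_0=\lceil m/2\rceil$,
$$
\Phi_0=\prod_{j<l}(X_j^{a_0}+X_l^{a_0})\quad(m\text{ odd}),\qquad
\Phi_0=\prod_{i<j}\big((x_i^{a_0})^2-(x_j^{a_0})^2\big)^2\quad(m\text{ even}).
$$
We define
\begin{equation}\label{eq:J}
J(q)=\frac{\big(2^{-n}P(1)\big)^{\theta m-1+(\beta-2)(n-1)}}{\Gamma(\theta)^{mn}}\int\Phi^{\theta-1}\prod_{i=1}^n\prod_{a=1}^{m-1}dx_i^a .
\end{equation}
Let $t_i=-x_i^0x_i^m$ and $y_i=x_i^m-x_i^0=2g_i/q_i(1)$. If $0<b_i<1$ and $\varphi\to0$, then $P(1)>0$, the arguments of the increments tend to $0$, and $\Phi/\prod\delta_i^a\to\Delta(t)^2>0$. We take principal powers there and continue them over $\calD$. For a real pairing with distinct $b_i$, some of which may exceed $1$, we set
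\begin{equation}\label{eq:limit}
J(q)=\lim_{\lambda\to1,\ \operatorname{Im}\lambda>0}J(\lambda b,\varphi).
\end{equation}

For $\beta=2$ the integrand is $1$, and for $m=1$ there is no integral. This gives
\begin{equation}\label{eq:special}
J=\prod_i\frac{g_i^{m-1}}{(m-1)!}\quad(\beta=2),\qquad
J=\Gamma(\theta)^{-n}\prod_{j<l}(1-z_jz_l)^{\theta-1}\quad(m=1).
\end{equation}

We need the regularity theorem for periods (Nilsson~\cite{Nil}; see also~\cite[Ch.~II]{Del}) in the following form. \emph{Let $\Sigma$ be a product of real spheres, and let $G(z,w)$ be an algebraic function holomorphic near $\{z^0\}\times\Sigma$. There is a polynomial $f_0\not\equiv0$ such that $\int_\Sigma G(z,w)\,dw$ continues analytically along every path in $\{f_0\ne0\}$. On a bounded semialgebraic subset of $\{f_0\neq0\}$, any continuous branch is $O(|f_0|^{-N})$ for some $N$.}

\begin{lemma}\label{lm:J}
\begin{itemize}
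\item[(i)] $J$ is well defined on $\calD$ and holomorphic in $(\sigma,\varphi)$ near $\calD$.
\item[(ii)] There is a nonzero polynomial $f_0$ in the coefficients of $P$ such that the limit~\eqref{eq:limit} exists whenever $f_0(P)\ne0$. On any part of $\calD$ where the roots are bounded, $f_0^NJ$ is bounded for some $N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $|\sigma|+|\sigma|^{-1}=2(1+|1-b|)/|b|$, which is strictly monotone along the rays allowed in $\calD$. So the $n$ arcs lie on disjoint circles. Up to sign, every linear factor of $\Phi$ is a sum of two points of the upper half-plane, a difference of points on different arcs, or an increment. Hence $\Phi$ equals $\prod(s_i^a-s_i^{a-1})$ times a function that is holomorphic and nonzero, including on the boundary of the integration domain. Also $P(1)\neq0$. The components of $\calD$ are contractible and $\theta>0$, so (i) follows.

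(ii) For small $\varphi$, Cauchy's theorem lets us replace the arcs by straight segments. Substitute $\delta_i^a=y_i|w_i^a|^2$ with $w_i^a\in\bbR^\beta$. Then $J$ becomes an algebraic function of the roots times an integral of an algebraic function over $(S^{\beta m-1})^n$. In terms of the roots, $\calD$ is semialgebraic, and $(\sigma,\varphi)$ are local holomorphic coordinates. So by (i), $J$ is a continuous branch on $\calD\cap\{f_0\ne0\}$, and the regularity theorem applies. To make $f_0$ a polynomial in the coefficients of $P$, multiply it over all permutations of the roots.
\end{proof}

\section{Random matrices coupled to several leads}\label{s:RMT}

We normalize $GOE_n$, $GUE_n$, $GSE_n$ as in~\cite{K}, with density proportional to $e^{-\beta n\tr\calH^2/4}$. Then $H=\gamma\calH$ has density $(c_\beta Z)^{-1}e^{-\tau\tr H^2}$, where
$$
\tau=\frac{\beta n}{4\gamma^2},\qquad Z=(2\pi)^{n/2}(2\tau)^{-\frac n2-\frac{\beta n(n-1)}4}\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(\theta)}.
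$$

\begin{theorem}\label{th:main}
Let $n,m\ge1$ and $\beta\in\{1,2,4\}$. Let $W$ be independent of $\calH$, with density
\begin{equation}\label{eq:W}
(2\tau/\pi)^{\theta mn}\,F\big(\det(I-WW^*)\big)\,e^{-2\tau\tr WW^*}
\end{equation}
for some measurable $F\ge0$. Then the eigenvalues and resonances $\{z_j\}_{j=1}^{2n}$ of $\widetilde\calH$ have the joint distribution
\begin{equation}\label{eq:main}
\frac{(2\tau)^{\theta mn}}{Z\,e^{2n\tau}}\;F\Big(\prod_jz_j\Big)\prod_je^{-\tau z_j^2}\ \Big[\sum_{q}\sgn q\;J(q)\Big]\prod_{j<l}|z_j-z_l|\ \Big|\bigwedge_{j=1}^{2n}dz_j\Big|,
\end{equation}
where $q$ runs over the pairings of $\prod_j(z-z_j)$. For $\beta=2$ the square bracket equals
\begin{equation}\label{eq:pf}
\frac1{(m-1)!^{\,n}}\prod_{\operatorname{Im}z_j>0}(1-|z_j|^2)_+^{m-1}\ \Pf\Big[\sgn(r_l-r_j)\,(1-r_jr_l)_+^{m-1}\Big]_{j,l},
\end{equation}
where $r_1<r_2<\cdots$ are the real points and $x_+^0=1_{x>0}$.
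\end{theorem}

Now let $W$ be deterministic, and let $c_1,\dots,c_n$ be the eigenvalues of $I-WW^*$. Suppose that $c_+=(c_1,\dots,c_p)$ are positive and $c_-=(c_{p+1},\dots,c_n)$ are negative. Let $(a_1,\dots,a_p)$ and $(a_{p+1},\dots,a_n)$ be the diagonals of independent Haar unitary conjugates of $\diag(\log c_+)$ and $\diag(\log|c_-|)$. For $s=(s_{ij})_{i\le p<j}\in\bbR_+^{p(n-p)}$ put
\begin{equation}\label{eq:d}
d_i=e^{a_i-\sum_js_{ij}}\quad(i\le p),\qquad d_j=-e^{a_j+\sum_is_{ij}}\quad(j>p).
\end{equation}
Write $\mathsf G(p)=1!\,2!\cdots p!$, and define, by continuity at repeated $c_j$,
$$
w(c)=\frac{\mathsf G(n-1)}{\mathsf G(p)\,\mathsf G(n-p)}\,\frac{\Delta(\log c_+)\,\Delta(\log|c_-|)}{\Delta(c)} .
$$

\begin{theorem}\label{th:det}
Let $\beta=2$ and let $W$ be deterministic with $\det(I-WW^*)\ne0$. Put $q_i=z^2-h_iz+d_i$. For every bounded measurable $f$,
$$
\bbE f(P)=\frac{w(c)}{Z}\ \bbE_a\int_{\bbR_+^{p(n-p)}}\int_{\bbR^n}f(q_1\cdots q_n)\,\Res(q)\,e^{-\tau\sum_i(h_i^2-2d_i+2c_i)}\,dh\,ds .
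$$
\end{theorem}

\begin{remarks}
1. For $F\equiv1$ the entries of $W$ are independent copies of an off-diagonal entry of $\gamma\calH$. For $m=1$, the family~\eqref{eq:W} gives $\kappa=\|W\|$ an arbitrary density. By~\eqref{eq:special}, on non-real configurations~\eqref{eq:main} is then the formula of~\cite[Theorem~1]{K}, with the same constant. The signed sum replaces the interlacing conditions that describe the support in~\cite{K}.

2. Let $\beta=2$ and $F\equiv1$. If $z_i,z_i'$ are the roots of $q_i$, then $\Res(q)\prod(z_i-z_i')$ is the Vandermonde determinant of all the roots. So de Bruijn's formula~\cite{dB} shows that, for bounded $\psi$, the generating functional $\bbE\prod_j\psi(z_j)$ is a constant multiple of
$$
\Pf\Big[\int_0^\infty\!\!\int_\bbR\psi(z)\psi(z')\,\frac{z^jz'^{\,l}-z^lz'^{\,j}}{z'-z}\,g^{m-1}e^{-\tau(h^2+2g)}\,dh\,dg\Big]_{j,l=0}^{2n-1},
$$
where $z,z'$ are the roots of $z^2-hz+1-g$.

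3. The law of $P$ depends weakly continuously on $W$, so the case $\det(I-WW^*)=0$ is a limit of Theorem~\ref{th:det}. For $\beta=1,4$ and $m\ge2$ we do not obtain a formula for couplings outside the family~\eqref{eq:W}.
\end{remarks}

\subsection{Non-real configurations}
Let $\mu$ be the image of Lebesgue measure $dH\,dW$ under $(H,W)\mapsto P$. By~\eqref{eq:R} this map is proper, and the density of $(H,W)$ in Theorem~\ref{th:main} is a function of $P$. So~\eqref{eq:main} will follow from
\begin{equation}\label{eq:goal}
d\mu=c_\beta\pi^{\theta mn}\sum_q\sgn q\;J(q)\,dP.
\end{equation}
We first prove this on the set $\calN$ of polynomials whose zeros are simple, non-real and in the open unit disc. Such a polynomial has exactly one pairing, of positive sign.

If $P\in\calN$, then $Q(z)>0$ for all real $z$. Put $M=Q(1)/2$. With $k=(1+z)/(1-z)$ we have
$$
\tfrac12(k+1)^2Q(z)=M^{1/2}L(k)M^{1/2},\qquad L(k)=k^2-kVV^*+K,
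$$
where $V=M^{-1/2}W$ and $I+VV^*+K=2M^{-1}$. Write
$$
\hat P(k)=\det L(k)=\prod_j(k-k_j)=\prod_i(k^2-y_ik+t_i).
$$
The condition $P\in\calN$ says that the $k_j$ are simple and non-real with $\operatorname{Re}k_j>0$. Conversely, this forces $L(-1)>0$, so $(H,W)\leftrightarrow(K,V)$ is a bijection over $\calN$. The Jacobian of $M\mapsto M^{-1}$ and the M\"obius change of the zeros give
$$
dH\,dW=(\det M)^{\theta m+2+\beta(n-1)}dK\,dV,\qquad dP=(\det M)^{2n+1}d\hat P,
$$
and $\det M=2^{-n}P(1)$. So on $\calN$, \eqref{eq:goal} says that the image of $dK\,dV$ is
\begin{equation}\label{eq:goal2}
c_\beta\pi^{\theta mn}\,\Gamma(\theta)^{-mn}\Big(\int\Phi^{\theta-1}\prod_{i}\prod_{a=1}^{m-1}dx_i^a\Big)\,d\hat P .
\end{equation}

\begin{lemma}\label{lm:an}
Over $\calN$ the map $(H,W)\mapsto P$ is a submersion, and $\mu$ has a real analytic density on $\calN$.
\end{lemma}
\begin{proof}
Let $D=VV^*$, and let $E_j$ be the residue of $L(k)^{-1}$ at $k_j$, taken in the complexification of the space of Hermitian matrices. The identity $d\log\hat P=\tr(L^{-1}dL)$ gives
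$$
dk_j=-\tr E_j(dK-k_j\,dD).
$$
Also $E_j\neq0$, since $\tr E_jL'(k_j)=1$.

Suppose that $\sum\alpha_j\,dk_j=0$, and put $Z_l=\sum_j\alpha_jk_j^lE_j$. Varying $K$ and $V$ gives $Z_0=0$ and $DZ_1=0$. From $L(k_j)E_j=E_jL(k_j)=0$ we get
$$
Z_{l+2}=DZ_{l+1}-KZ_l=Z_{l+1}D-Z_lK.
$$
If $Z_{2l}=DZ_{2l+1}=0$, the first equality gives $Z_{2l+2}=0$. The second then gives $DZ_{2l+3}=-DZ_{2l+1}K=0$. Hence $Z_{2l}=0$ for all $l$. The numbers $k_j^2$ are distinct, so all $\alpha_j$ vanish. Finally, a proper real analytic submersion pushes Lebesgue measure forward to a measure with real analytic density.
\end{proof}

\begin{lemma}\label{lm:weak}
Let $\mathcal U=\{0<t_1<\dots<t_n\}$. Formula~\eqref{eq:goal2} holds for $t\in\mathcal U$ and all sufficiently small $y_i>0$, locally uniformly in $t$.
\end{lemma}
\begin{proof}
Throughout the proof we integrate over straight segments instead of arcs.

\emph{Step 1: both densities have the form $\psi(t,y)\prod y_i^{\theta m-1}$ with $\psi$ analytic at $y=0$.}
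For~\eqref{eq:goal2} this follows by scaling $\delta_i^a$ by $y_i$. For the image of $dK\,dV$, take $K=\diag(\ell)$ and let $v_i\in\bbR^{\beta m}$ be the rows of $V$. Since $\tr VV^*=\sum y_i$, the matrix $V$ is small and $\ell$ is close to $t$. There $(t,y)$ is an analytic function of $(\ell,V)$.

The function $y_i$ is even in $v_i$, vanishes when $v_i=0$, and equals $|v_i|^2+O(\|V\|^4)$. So $y_i=\langle v_i,A_iv_i\rangle$, with $A_i(\ell,V)$ analytic, symmetric, and equal to $I$ at $V=0$. Use $t_i$ and $v_i'=A_i^{1/2}v_i$ as coordinates, and integrate over the spheres $|v_i'|^2=y_i$. This gives the stated form.

\emph{Step 2: reduction to power series.}
Let $f$ be a smooth function of $\hat P$ with compact support near $\{y=0,\ t\in\mathcal U\}$. Let $\Lambda_m(f)$ and $\Lambda'_m(f)$ be the asymptotic series, as $\eps\downarrow0$, of the integrals of $(\pi\eps)^{-\theta mn}fe^{-\sum y_i/\eps}$ against the image of $dK\,dV$ and against~\eqref{eq:goal2}.

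It suffices to prove $\Lambda_m=\Lambda_m'$. Indeed, suppose the two functions $\psi$ differ, and let $\psi_0$ be the lowest homogeneous term in $y$ of their difference. Take $f=\chi(t)\overline{\psi_0}$ near $y=0$, with a cutoff $\chi\ge0$. Then $\Lambda_m(f)-\Lambda_m'(f)$ has a nonzero leading coefficient.

Let $\xi_1,\xi_2,\dots$ be independent Gamma$(\theta)$ variables. Define
$$
(Tf)(\hat P)=\bbE\,f\Big(\hat P(k)\Big[1-\sum_{j=1}^{2n}\frac{\eps\xi_j}{k-k_j}\Big]\Big),
$$
where $f$ is replaced by its Taylor series at $\hat P$. By symmetry in the $k_j$, each coefficient of $T$ in $\eps$ is a differential operator with polynomial coefficients. We will show that
\begin{equation}\label{eq:rec}
\Lambda_{m+2}(f)=\Lambda_m(Tf),\qquad \Lambda'_{m+2}(f)=\Lambda'_m(Tf),
\end{equation}
and that $\Lambda_m=\Lambda'_m$ for $m=0,1$. For $m=0$ we put $\Lambda_0'(f)=c_\beta\int_{\mathcal U}f(t,0)|\Delta(t)|^\beta dt$, which equals $\Lambda_0(f)$.

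\emph{Step 3: the recursion for $\Lambda_m$.}
Put $\Psi_f(D)=\int f(\det(k^2-kD+K))\,dK$. This is smooth in $D$, since the identity $\sum k_j^4=2\tr K^2-4\tr KD^2+\tr D^4$ confines $K$ to a bounded set. The series $\Lambda_m(f)$ is the expansion of $\bbE\Psi_f(\eps VV^*)$, where $V$ has density proportional to $e^{-\tr VV^*}$.

Let $S=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. For Hermitian $B$ of size $2n$ put $P_B(k)=\det(kS-B)/\det S$. If $B=\left(\begin{smallmatrix}N&A\\A^*&E\end{smallmatrix}\right)$ with $N>0$, and $\tilde A=N^{-1/2}AN^{1/2}$, a Schur complement gives
$$
P_B(k)=\det\big(k^2-k(\tilde A+\tilde A^*)+\tilde A^*\tilde A-N^{1/2}EN^{1/2}\big).
$$
Take $B_0=\left(\begin{smallmatrix}I&D/2\\D/2&D^2/4-K\end{smallmatrix}\right)$, so that $P_{B_0}=\det(k^2-kD+K)$. For $w=(u,v)\in\bbF^{2n}$, the matrix $B_0+ww^*$ has $N=I+uu^*$ and $A=D/2+uv^*$. An affine change of the variable $K$ yields
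\begin{equation}\label{eq:shift}
\int f(P_{B_0+ww^*})\,dK=(1+|u|^2)^{-1-\theta(n-1)}\,\Psi_f(\tilde A+\tilde A^*).
\end{equation}

Let $\bbE^\circ$ be the formal Gaussian expectation with weight $e^{-w^*Sw/\eps}$. That is, in any real coordinates in which $w^*Sw=\sum\pm w_\alpha^2$, we apply Wick's rule to Taylor series with variances $\pm\eps/2$. The result does not depend on the coordinates.

Since $w^*Sw=2\operatorname{Re}u^*v$, Wick's rule pairs coordinates of $u$ only with coordinates of $v$. So $\bbE^\circ$ annihilates monomials whose degrees in $u$ and $v$ differ. Every monomial on the right of~\eqref{eq:shift} has degree in $u$ at least its degree in $v$. Those with equal degrees form the series $\Psi_f(D+uv^*+vu^*)$.

Put $w_\pm=(u\pm v)/\sqrt2$. Then $uv^*+vu^*=w_+w_+^*-w_-w_-^*$ and $w^*Sw=|w_+|^2-|w_-|^2$. In every moment the two minus signs cancel. Hence $\bbE^\circ$ of the right side of~\eqref{eq:shift} is
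\begin{equation}\label{eq:two}
\bbE\,\Psi_f(D+\eps V_2V_2^*),
\end{equation}
where $V_2$ is an $n\times2$ matrix with density proportional to $e^{-\tr V_2V_2^*}$.

For the left side we claim that $\bbE^\circ f(P_{B+ww^*})=(Tf)(P_B)$ for every Hermitian $B$. It is enough to take polynomial $f$. Both sides are then polynomial in $B$, so we may assume $B>0$. Choose $U$ with $U^*SU=\diag(e_j)$, $e_j=\pm1$, and $U^*BU=\diag(e_jk_j)$. With $w'=U^*w$,
$$
P_{B+ww^*}(k)=P_B(k)\Big[1-\sum_j\frac{e_j|w_j'|^2}{k-k_j}\Big],\qquad w^*Sw=\sum_je_j|w_j'|^2 .
$$
Under $\bbE^\circ$ the variables $e_j|w'_j|^2$ have the joint moments of the $\eps\xi_j$. This proves the claim.

Thus $\Psi_{Tf}(D)$ equals~\eqref{eq:two}. Setting $D=\eps VV^*$ and averaging gives the first identity in~\eqref{eq:rec}.

\emph{Step 4: the recursion for $\Lambda'_m$.}
For a formal series $G(t,\delta)$ in $\delta$, with complex coefficients in $C_c^\infty(\mathcal U)$, put $\langle G\rangle=\int\bbE\,G(t,\eps\xi)\,dt$. Consider a formal substitution with smooth complex coefficients such that
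\begin{equation}\label{eq:subst}
t'=t+O(\delta),\qquad\delta'_\alpha=\delta_\alpha(1+O(\delta)),\qquad\textstyle\sum\delta_\alpha'=\sum\delta_\alpha .
\end{equation}
Then
\begin{equation}\label{eq:cv}
\langle G\rangle=\Big\langle G(t',\delta')\prod_\alpha(\delta'_\alpha/\delta_\alpha)^{\theta-1}\,\det\frac{\partial(t',\delta')}{\partial(t,\delta)}\Big\rangle .
\end{equation}
For real coefficients, truncate the series at high order; then~\eqref{eq:cv} is the usual change of variables in an integral with weight $\prod\delta_\alpha^{\theta-1}e^{-\delta_\alpha/\eps}$. In general, write the substitution as $\mathrm{id}+\phi_1+\ii\phi_2$ with $\phi_1,\phi_2$ real. Each coefficient of~\eqref{eq:cv} for $\mathrm{id}+\phi_1+s\phi_2$ is a polynomial identity in $s$. It holds for real $s$, and hence for $s=\ii$.

Near $\delta=0$ the chain $(x_i^a)_{0\le a\le m}$ has coordinates $(t,\delta)$. Define $\omega_m$ by
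$$
\Omega_m:=\Delta(X^m)\,\Phi^{\theta-1}\prod_{i}\prod_{a=0}^mdx_i^a=\mathrm{const}\cdot\omega_m(t,\delta)\prod(\delta_i^a)^{\theta-1}\,dt\,d\delta,
$$
normalized by $\omega_m(t,0)=|\Delta(t)|^\beta$. Since $d\hat P=\pm\Delta(X^m)\,dX^m$, we have $\Lambda'_m(f)=c_\beta\langle f\omega_m\rangle$. The last formula also holds for $m=0$.

A chain for $m+2$ consists of a chain for $m$, with outer tuple $X$, and one further tuple $Y$. The $2n$ new increments are $Y_j-X_j$. Define $r_j$ by
$$
\prod_j(k-Y_j)=\prod_j(k-X_j)\Big[1-\sum_j\frac{r_j}{k-X_j}\Big].
$$
Then
$$
r_j=\frac{\prod_l(Y_l-X_j)}{\prod_{l\ne j}(X_l-X_j)},\qquad\sum_jr_j=\sum_j(Y_j-X_j),\qquad\det\frac{\partial r}{\partial Y}=\frac{\Delta(Y)}{\Delta(X)}.
$$
The product $\prod r_j$ is exactly the new factor in~\eqref{eq:Phi}. Therefore $\Omega_{m+2}=\pm\prod r_j^{\theta-1}\,dr\wedge\Omega_m$.

Pass from the coordinates of the long chain to those of the short chain together with $r$. This substitution has the form~\eqref{eq:subst}. So~\eqref{eq:cv} gives $\langle f\omega_{m+2}\rangle=\langle(Tf)\,\omega_m\rangle$, which is the second identity in~\eqref{eq:rec}.

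\emph{Step 5: the case $m=1$.}
Take $K=\diag(\ell)$ and $r_i=|v_i|^2$. Then
$$
\hat P=\prod_i(k^2+\ell_i)-k\sum_ir_i\prod_{j\ne i}(k^2+\ell_j),\qquad d\hat P=\Delta(\ell)^2\,d\ell\,dr .
$$
So the density with respect to $d\hat P$ is $c_\beta\pi^{\theta n}\Gamma(\theta)^{-n}\big(\Delta(\ell)^2\prod r_i\big)^{\theta-1}$. Write $\hat P=p_0(k^2)+kp_1(k^2)$. Then $\Delta(\ell)^2\prod r_i=|\Res(p_0,p_1)|$, which equals $\prod_{j<l}|k_j+k_l|=\Phi$ by Orlando's formula~\cite[Ch.~XV]{Gan}. This is~\eqref{eq:goal2}.
\end{proof}

On the connected set $\{0<b_1<\dots<b_n<1\}\times(0,\pi)^n$, the densities on both sides of~\eqref{eq:goal} are real analytic, by Lemmas~\ref{lm:J} and~\ref{lm:an}. By Lemma~\ref{lm:weak} they agree on a nonempty open subset, where $\varphi$ is small. Hence~\eqref{eq:goal} holds on $\calN$.

\subsection{Eigenvalues and real resonances}
\begin{proof}[Proof of Theorem~\ref{th:main}]
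By Lemmas~\ref{lm:an} and~\ref{lm:weak}, the image of the polynomial map $(H,W)\mapsto P$ has interior points. So $\mu$ gives no mass to proper algebraic subsets.

Suppose that $R(P)<2$. For a unit vector $e$, the numbers $h=e^*He$ and $g=|W^*e|^2$ satisfy $h^2+2g<2$. Therefore $e^*Q(z)e=z^2-hz+1-g$ has non-real roots of modulus at most $1$. Taking $e$ in the kernel of $Q(z_j)$, in the complex representation if $\beta=4$, shows that $P\in\calN$ up to a $\mu$-null set. By~\eqref{eq:pair}, every pairing with $R<2$ also has only non-real roots, and they lie in the unit disc. Thus~\eqref{eq:goal} holds on $\{R<2\}$.

Fix $R_0>2$. Let $f$ be a polynomial in the coefficients of $P$ that is divisible by a sufficiently high power $f_0^N$ of the polynomial in Lemma~\ref{lm:J}. Multiply each side of~\eqref{eq:goal} by $f$ and push it forward by $R$. Call the resulting densities on $(0,R_0]$ $\rho$ and $\rho'$.

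By~\eqref{eq:R}, $R$ is a positive definite quadratic form in $(H,W)$, and $f$ is a polynomial in $(H,W)$. So $\rho(R)$ is a finite linear combination of powers of $R^{1/2}$.

To study $\rho'$, use the coordinates~\eqref{eq:coord} and write $b=\lambda b^\circ$ with $\sum b_i^\circ=1$. Let $(b^\circ,\varphi)$ range over the compact product of the closed simplex and $[0,\pi]^n$. For each such point, $R=\sum(h_i^2+2g_i)$ is a rational function of $\lambda$. On the admissible interval of $\lambda$ it increases from $0$ to $\infty$ with positive derivative.

By compactness, the inverse $\lambda(R;b^\circ,\varphi)$ extends holomorphically to a neighbourhood of $[1,R_0]$ that does not depend on $(b^\circ,\varphi)$. For small $\eta$ we have $\operatorname{Im}\lambda>0$ on the rectangle $\Pi=(1,R_0)+\ii(0,\eta)$. The functions $h$, $g$ and their derivatives are uniformly bounded there. By~\eqref{eq:pair},
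$$
\rho'(R)=\frac{c_\beta\pi^{\theta mn}}{n!}\int f\,J\,\Res(q)\,\det\frac{\partial(h,g)}{\partial(R,b^\circ,\varphi)}\,db^\circ\,d\varphi,
$$
where we orient the coordinates so that the Jacobian is positive for real $R$.

For $R\in\Pi$ and almost every $(b^\circ,\varphi)$, the point $(\lambda b^\circ,\varphi)$ lies in $\calD$. By Lemma~\ref{lm:J} the integrand is holomorphic in $R$ and uniformly bounded. As $\operatorname{Im}R\downarrow0$ it tends almost everywhere to the value prescribed by~\eqref{eq:limit}. So $\rho'$ is almost everywhere the boundary value of a bounded holomorphic function on $\Pi$.

The same is true of $\rho$, and $\rho=\rho'$ on $(1,2)$. A bounded holomorphic function whose boundary values vanish on an interval is zero. Hence $\rho=\rho'$ almost everywhere on $(0,R_0]$.

It follows that the two sides of~\eqref{eq:goal}, multiplied by $f_0^N$ and restricted to $\{R\le R_0\}$, have the same polynomial moments. They are finite measures with bounded support, so they coincide. Neither side charges $\{f_0=0\}$, and $R_0$ is arbitrary. This proves~\eqref{eq:goal}, and hence~\eqref{eq:main}.

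Finally, \eqref{eq:pf} follows from~\eqref{eq:special} and the expansion of a Pfaffian as a sum over matchings.
\end{proof}

\subsection{Deterministic coupling}
\begin{proof}[Proof of Theorem~\ref{th:det}]
For $c,d\in\bbR^n$ and $q_i=z^2-h_iz+d_i$ put
$$
\mathcal A(c)=\int f\big(\det(z^2-zH+\diag c)\big)\,dH,\qquad\mathcal B(d)=\int f(q_1\cdots q_n)\Res(q)\,dh .
$$
With $\vartheta_i=c_i\,\partial/\partial c_i$, we will prove
\begin{equation}\label{eq:der}
\Delta(\vartheta)\big[\Delta(c)\mathcal A(c)\big]=c_2\,\mathsf G(n-1)\,\mathcal B(c).
\end{equation}
Here and below the prefactor $c_2$ is the constant $c_\beta$ for $\beta=2$.

We use two classical formulas. Let $c_j>0$, and let $C$ be a Haar conjugate of $\diag c$. Let $a$ be the diagonal of $\log C$, and let $d_i(C)$ be the ratio of the $i$th and $(i-1)$st leading principal minors of $C$. Harish-Chandra~\cite{HC} and Gelfand--Naimark~\cite{GN} give
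\begin{equation}\label{eq:HC}
\Delta(\log c)\,\bbE\,e^{\sum\nu_ia_i}=\mathsf G(n-1)\frac{\det(c_j^{\nu_i})}{\Delta(\nu)}=\Delta(c)\,\bbE\prod_id_i(C)^{\nu_i+i-n}.
\end{equation}
Put $x=\log c$. For smooth symmetric $S$ and smooth antisymmetric $G$, the first equality implies
\begin{equation}\label{eq:inv}
\Delta(\partial_x)\big[\Delta(x)\bbE S(a)\big]=\mathsf G(n)S(x),\qquad
\Delta(x)\,\bbE(\Delta(\partial)G)(a)=\mathsf G(n)G(x).
\end{equation}
Indeed, both identities hold for symmetrized or antisymmetrized exponentials, hence for polynomials, hence for smooth functions.

First let $f$ be smooth and compactly supported among the polynomials with simple non-real zeros. On the support of $f$, the pencil $z^2-zH+C$ is positive for real $z$. It therefore factors uniquely as $(z-A^*)(z-A)$, where the spectrum $\{z_i\}$ of $A$ lies in the upper half-plane~\cite{GLR}. The map $A\mapsto(H,C)=(A+A^*,A^*A)$ has Jacobian proportional to $\prod_{i,j}|z_i-\bar z_j|$.

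In the Schur decomposition $A=UTU^*$, the Jacobian is proportional to $|\Delta(z)|^2$. Put $h_i=2\operatorname{Re}z_i$ and $d_i=|z_i|^2$, and let $T'$ be the strictly upper triangular part of $T$. We obtain
$$
dH\,dC=\mathrm{const}\cdot\Res(q)\,dh\,dd\,dT'\,dU.
$$
For the Cholesky factorization, $d_i=d_i(T^*T)$ and $d(T^*T)=\mathrm{const}\cdot\prod d_i^{n-i}\,dd\,dT'$. Testing against invariant functions of $C$, and then using~\eqref{eq:HC}, we get for positive $c$
$$
\mathcal A(c)=\frac{c_2}{n!}\,\bbE\Big[\mathcal B(d(C))\prod_id_i(C)^{i-n}\Big]=\frac{c_2}{n!}\,\frac{\Delta(\log c)}{\Delta(c)}\,\bbE\,\mathcal B(e^a).
$$
The constant is found by setting $C=I$. Now~\eqref{eq:inv} gives~\eqref{eq:der} for these $f$ and positive $c$.

Next let $f$ be a polynomial times $e^{-\tau'\sum z_j^2}$, with $\tau'>0$. Each side of~\eqref{eq:der} is then $e^{2\tau'\sum c_i}$ times a polynomial in $c$ and $(\tau')^{\pm1/2}$. Fix distinct positive $c_i$. Multiply $f$ by a cutoff that equals $1$ near $\prod(z^2+c_i)$ and is supported among the polynomials with simple non-real zeros. This changes the integrands only where $H$ or $h$ is bounded away from $0$. So each side changes by $e^{2\tau'\sum c_i}O(e^{-\eta\tau'})$ as $\tau'\to\infty$, for some $\eta>0$. The two polynomials therefore agree, and~\eqref{eq:der} holds for these $f$ and all $c\in\bbR^n$.

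It remains to invert~\eqref{eq:der}. Factor
$$
\Delta(\vartheta)=\Delta(\vartheta_+)\,\Delta(\vartheta_-)\prod_{i\le p<j}(\vartheta_i-\vartheta_j).
$$
The first two factors are inverted by the second identity in~\eqref{eq:inv}, applied in the variables $\log c_+$ and $\log|c_-|$. Along~\eqref{eq:d} we have $\partial/\partial s_{ij}=-(\vartheta_i-\vartheta_j)$, and the factor $e^{2\tau'\sum d_i}$ removes all boundary terms at infinity. So the remaining factors are inverted by integration in $s$. The result is
$$
\mathcal A(c)=c_2\,w(c)\,\bbE_a\int\mathcal B(d)\,ds .
$$

Both sides are integrals of $f$ against measures carried by a closed set on which $R$ is proper. By the Stone--Weierstrass theorem, polynomials times $e^{-\tau'R}$, $\tau'>0$, span a dense subspace of the continuous functions on this set that vanish at infinity. Hence the two measures, multiplied by $e^{-\tau R}$, coincide. Since
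$$
\tr H^2=\sum_jz_j^2+2\sum_ic_i,\qquad\sum_jz_j^2=\sum_i(h_i^2-2d_i),
$$
this is the assertion of the theorem.
\end{proof}

\end{document}
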